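\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fpl}{f_{\mathrm{pl}}}
\newcommand{\fnull}{f_{\mathrm{null}}}
\newcommand{\fplann}{f_{\mathrm{pl}}^{\mathrm{ann}}}
\newcommand{\fnullann}{f_{\mathrm{null}}^{\mathrm{ann}}}
\newcommand{\Zpl}{Z^{\mathrm{pl}}}
\newcommand{\Znull}{Z^{\mathrm{null}}}
\newcommand{\Cunif}{C_{\mathrm{unif}}}
\newcommand{\Keep}{\mathsf{keep}}
\newcommand{\Skip}{\mathsf{skip}}
\newcommand{\Miss}{\mathsf{miss}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

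\title[A short proof of the quenched-annealed gaps]{A Short Proof of the Quenched-Annealed Gaps in the Random Subsequence Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Random Subsequence Model counts the embeddings of a random binary string of length $\alpha N$ into one of length $N$. Jeong and Pernice proved that its free energy converges, to a limit strictly above the null annealed value when the short string is planted in the long one, and strictly below that value when the strings are independent and $\alpha<1/2$. It follows that uniformly random codes have positive rate on the deletion channel at every deletion probability less than one.

We give a short, self-contained proof of the whole theorem. The two models are realized as two parameter values of one process. A single application of the chain rule for entropy gives the lower bounds on both free energies, and size-biasing turns the planted gap into the null gap. No test for distinguishing the models has to be constructed. We also give a short proof of the exact formula of Jeong and Pernice for the annealed free energy of the planted model.
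\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \emph{Random Subsequence Model} of Jeong and Pernice \cite{JP26}. We write binary strings in the alphabet $\{\pm1\}$. For $M\le N$, let $\Sigma_{N,M}$ be the set of strictly increasing maps $\sigma:[M]\to[N]$. The \emph{partition function} of $x\in\{\pm1\}^N$ and $y\in\{\pm1\}^M$ is the number of embeddings of $y$ into $x$,
\[
Z_{x,y}:=\bigl|\{\sigma\in\Sigma_{N,M}: x_\sigma=y\}\bigr|,
\qquad x_\sigma:=(x_{\sigma(1)},\dots,x_{\sigma(M)}).
\]
The strings are drawn in one of two ways.

\medskip
\noindent\textbf{Null.} The pair $(X,Y)$ is uniform on $\{\pm1\}^N\times\{\pm1\}^M$. We write $\Znull_{N,M}$ for $Z_{X,Y}$.

\medskip
\noindent\textbf{Planted.} The pair $(X,\sigma^*)$ is uniform on $\{\pm1\}^N\times\Sigma_{N,M}$, and $Y=X_{\sigma^*}$. We write $\Zpl_{N,M}$ for $Z_{X,Y}$.

\medskip
Throughout, $\alpha\in(0,1)$ is fixed, $M=\lfloor\alpha N\rfloor$ and $N\to\infty$. Both partition functions are compared with the \emph{null annealed free energy}
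\begin{equation}\label{eq:ann}
\fnullann(\alpha):=\lim_{N\to\infty}\frac1N\log\E\Znull_{N,M}
=\lim_{N\to\infty}\frac1N\log\left(\binom NM2^{-M}\right)=h(\alpha)-\alpha\log2,
\end{equation}
where $h$ is the binary entropy function.

\subsection{Connections}

We first describe the existing proofs and the sources of the ideas that we use.

\subsubsection{The deletion channel}
The deletion channel removes each input letter independently with probability $p$. Its \emph{uniform capacity} $\Cunif(p)$ is the limiting mutual information, per input letter, between a uniform input and the output. By an identity that goes back to Ma, Ramchandran and Tse \cite{MRT11} (see also \cite{PIW24}), $\Cunif(1-\alpha)$ is the amount by which the planted free energy exceeds \eqref{eq:ann}. Positivity for $p<1/2$ is classical and follows from greedy embedding \cite{DG01}. Pernice, Isik and Weissman \cite{PIW24} conjectured it for all $p<1$.

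Jeong and Pernice \cite{JP26} proved the conjecture by constructing a test that separates the planted and null laws with exponentially small error. The test maximizes a score, based on block majorities, over exponentially many partitions of $Y$. To control the maximum under the null law, they round every partition to a standardized one and bound the effect of the rounding.

The closest later work, and the simplest proof of positivity that we know of, is due to Sun \cite{Sun26}. Sun cuts the output into segments and the segments into blocks, correlates the block sums with sums over shifted input windows, and analyzes this statistic with a maximal inequality and the Donsker--Varadhan formula. A segment of length $L$ then yields information of order $\sqrt L$, which outweighs the cost of describing where the segment starts. Quantizing the starting points saves a logarithm and gives the sharp order $\Cunif(1-\alpha)=\Theta(\alpha^3)$, with extensions to other alphabets and to noisy channels. That paper does not address the quenched null free energy or convergence in probability.

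We use the same comparison between a gain of order $\sqrt L$ and the cost of revealing a boundary. Revealing block boundaries is itself an older device \cite{FD10,PIW24}. Our simplification is that the gain can be read off from one letter at a time, so that the inner blocks, the windows and the statistic are not needed. The resulting sum of squared position probabilities is of a kind that also occurs in first-order analyses of subsequence counts with $M=o(N)$ \cite{JS20,AMS26}.

\subsubsection{Directed polymers}
As explained in \cite{JP26}, the null model is a directed polymer in a dependent environment. For i.i.d.\ environments in dimension $1+1$, Comets and Vargas \cite{CV06} proved that the quenched and annealed free energies always differ, by a criterion that needs to be checked at only one finite length. Studying a polymer through its size-biased law is also standard \cite{Bir04,JL24}. Here the size-biased law is the planted law, a fact used in \cite{JP26} to pass from the null gap to the planted gap. We go in the opposite direction. No result about polymers is used below.

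\subsection{Our results}

We give a new proof of the following theorem, which is \cite[Theorem 1.1]{JP26}.

\begin{theorem}[Quenched-annealed gaps]\label{thm:main}
For every $\alpha\in(0,1)$ there is a constant $\fpl(\alpha)>0$ such that
\begin{equation}\label{eq:main-pl}
\frac1N\log\Zpl_{N,M}\xrightarrow{p}\fpl(\alpha),
\qquad \fpl(\alpha)>\fnullann(\alpha).
\end{equation}
For every $\alpha\in(0,1/2)$ there is a constant $\fnull(\alpha)>0$ such that
\begin{equation}\label{eq:main-null}
\frac1N\log\Znull_{N,M}\xrightarrow{p}\fnull(\alpha),
\qquad \frac{h(2\alpha)}2\le\fnull(\alpha)<\fnullann(\alpha).
\end{equation}
\end{theorem}

In \cite{JP26} the null pair is written $(X',Y)$, where $Y$ is planted in a string independent of $X'$. Such a $Y$ is uniform, so this is the null law above. We also recover the exponential tail bound proved there for all $\alpha\in(0,1)$ (Proposition~\ref{prop:null-tail}), and the consequence for coding.

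\begin{corollary}[Positive rate for uniform codes]\label{cor:rate}
For every $\alpha\in(0,1)$,
\[
\Cunif(1-\alpha)=\fpl(\alpha)-\fnullann(\alpha)\ge\frac{\alpha^3}{10^5\log(e/\alpha)}.
\]
\end{corollary}

As $\alpha\to0$, this improves on the order $\alpha^{362}$ in \cite{JP26} and is a logarithmic factor short of the sharp order in \cite{Sun26}. Finally, by a separate argument, we shorten the proof of the second result of Jeong and Pernice \cite[Theorem 1.3]{JP26}.

\begin{theorem}[Annealed free energy of the planted model]\label{thm:annealed}
For $\alpha\in(0,1)$, let
\[
x_\alpha=\frac{\sqrt{9\alpha^2-4\alpha+4}-3\alpha}{2},
\qquad y_\alpha=\frac{(1-x_\alpha)^2}{2x_\alpha(1+x_\alpha)}.
\]
Then $x_\alpha,y_\alpha>0$ and
\[
\fplann(\alpha):=\lim_{N\to\infty}\frac1N\log\E\Zpl_{N,M}
=-h(\alpha)-\alpha\log2-\log x_\alpha-\alpha\log y_\alpha.
\]
\end{theorem}

\subsection{Outline of the proofs}

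For Theorem~\ref{thm:main}, we generate the long string from the short one by moving a pointer along the latter. At each step, an independent instruction says whether to copy the current letter and advance, to copy it and stay, or to write its negative and stay. One choice of probabilities gives the deletion channel, and another gives two independent strings. In both cases the process carries an embedding with it. Its partition function therefore never vanishes, and Kingman's theorem gives both limits.

Given the short string, the first $L$ instructions are determined by the $L$ letters written, the final position of the pointer, and an embedding. Comparing entropies gives a lower bound on the expected logarithm of the number of embeddings. If each letter is charged $\log 2$, the bound per letter tends to $h(2\alpha)/2$ in the null model and to $\fnullann(\alpha)$ in the planted model. In the planted model, however, each letter is biased towards the letter under the pointer, whose position is predictable to within $O(\sqrt L)$. This saves entropy of order $L^{-1/2}$ per letter and $\sqrt L$ in total, while the final position costs only $\log(L+1)$. The planted gap follows.

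By superadditivity, the planted partition function then exceeds the null mean by an exponential factor, outside an event of exponentially small probability. Equivalently, almost all of the null mean comes from exponentially rare pairs of strings. This is the null gap.

For Theorem~\ref{thm:annealed}, we write $\E\Zpl_{N,M}$ as an explicit factor times the probability that a random walk visits a point lying in the direction of its drift.

\subsection{Notation and conventions}

Logarithms are natural, $\log0=-\infty$, $H$ is Shannon entropy, and $\xrightarrow{p}$ is convergence in probability. We write $x_{i:j}=(x_i,\dots,x_j)$. The empty string has exactly one embedding into any string. Since embeddings can be concatenated,
\begin{equation}\label{eq:concat}
Z_{xx',\,yy'}\ge Z_{x,y}\,Z_{x',y'}.
\end{equation}
Apart from textbook facts about entropy and sums of independent variables, we use only the following form of \emph{Kingman's theorem} \cite{Kin73}. Let $(\zeta_n)_{n\ge1}$ be stationary and ergodic, and let $G_{k,n}=g_{n-k}(\zeta_{k+1},\dots,\zeta_n)$ for measurable functions $0\le g_n\le Cn$. If $G_{0,n}\ge G_{0,k}+G_{k,n}$ whenever $0<k<n$, then $G_{0,n}/n\to\sup_{L\ge1}\E G_{0,L}/L$ almost surely.

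\subsection{Organization}

Section~\ref{sec:limits} constructs the process and proves that the limits exist. Section~\ref{sec:gaps} proves the inequalities in Theorem~\ref{thm:main} and deduces Corollary~\ref{cor:rate}. Section~\ref{sec:annealed} proves Theorem~\ref{thm:annealed}, and Section~\ref{sec:open} records two questions.

\section{Weak Limits for the Two Models}\label{sec:limits}

\subsection{A common construction}

\begin{definition}[Pointer process]\label{def:process}
Fix $r\in(\alpha,1)$. Let $V=(V_1,V_2,\dots)$ be i.i.d.\ uniform signs. Independently, let $\omega_1,\omega_2,\dots$ be i.i.d.\ \emph{instructions}, equal to $\Keep$, $\Skip$ and $\Miss$ with probabilities $\alpha$, $r-\alpha$ and $1-r$. Let $\eta_n=-1$ if $\omega_n=\Miss$ and $\eta_n=1$ otherwise, and set
\[
D_n:=\one\{\omega_n=\Keep\},\qquad S_n:=D_1+\dots+D_n,\qquad U_n:=\eta_nV_{S_{n-1}+1},
\]
with $S_0=0$. For $0\le k\le n$, define
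\[
W_{k,n}:=Z_{U_{k+1:n},\,V_{S_k+1:S_n}},\qquad W_n:=W_{0,n}.
\]
\end{definition}

The letters $U_i$ with $k<i\le n$ and $D_i=1$ spell out $V_{S_k+1:S_n}$. Hence $W_{k,n}$ is a function of $(U_i,D_i)_{k<i\le n}$, and $1\le W_{k,n}\le2^{n-k}$. We use two values of $r$.

\medskip
\noindent\textbf{The planted process: $r=(1+\alpha)/2$.} Now $\Skip$ and $\Miss$ are equally likely. Given $D$, the letters $U_n$ with $D_n=1$ are $V_1,V_2,\dots$, and the others are uniform signs independent of each other and of $V$. So $U$ is an i.i.d.\ uniform sequence independent of $D$. In particular,
\begin{equation}\label{eq:pl-law}
\text{given $S_n=m$, the variable $W_n$ has the law of $\Zpl_{n,m}$.}
\end{equation}

\noindent\textbf{The null process: $r=1/2$, for $\alpha<1/2$.} Now $\eta_n$ is a uniform sign independent of $(V,\omega_{1:n-1})$, and hence so is $U_n$. So $U$ is an i.i.d.\ uniform sequence independent of $V$. In particular,
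\begin{equation}\label{eq:null-law}
\text{$Z_{U_{1:N},V_{1:M}}$ has the law of $\Znull_{N,M}$.}
\end{equation}
The null process is the greedy embedding of $V$ into $U$, except that each match is accepted only with probability $2\alpha$. It can be viewed as a randomized form of the skip vectors of \cite[Section 2.1]{JP26}. It lets Kingman's theorem, which is applied in \cite{JP26} to the planted model, handle the null model as well.

\begin{lemma}[Free energy of the process]\label{lem:limit}
For every $r\in(\alpha,1)$, almost surely,
\[
\frac1n\log W_n\longrightarrow f(\alpha,r):=\sup_{L\ge1}\frac1L\E\log W_L>0.
\]
\end{lemma}

\begin{proof}
We may generate $V$ by attaching an independent uniform sign $\xi_n$ to each time $n$, and letting $V_j$ be the sign attached to the $j$th $\Keep$. Then $U_n=\eta_n\xi_t$, where $t\ge n$ is minimal with $\omega_t=\Keep$. Thus $(U_n,D_n)$ is a fixed function of the shifted i.i.d.\ sequence $(\omega_i,\xi_i)_{i\ge n}$, so these pairs form a stationary ergodic sequence. By \eqref{eq:concat}, $W_{0,n}\ge W_{0,k}W_{k,n}$, and Kingman's theorem applies to $\log W_{k,n}$. The limit is positive because $W_2\ge1$ always, and $W_2=2$ when $(\omega_1,\omega_2)=(\Skip,\Keep)$.
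\end{proof}

Define $\fpl(\alpha):=f(\alpha,\frac{1+\alpha}2)$ and, for $\alpha<1/2$, $\fnull(\alpha):=f(\alpha,\frac12)$. It remains to replace the random length $S_N$ by $M$.

\subsection{Planted model}

We use the monotonicity argument that is familiar from comparing the binomial and uniform random graphs.

\begin{proof}[Proof of the convergence in \eqref{eq:main-pl}]
Take a planted pair of lengths $(n,M)$, and insert an independent uniform sign into the long string at a uniformly chosen one of the $n+1$ places. The result is a planted pair of lengths $(n+1,M)$, and no embedding is lost. So $\Zpl_{n,M}$ is stochastically increasing in $n\ge M$.

In the planted process, let $T+1$ be the time of the $(M+1)$th $\Keep$. It is a sum of $M+1$ i.i.d.\ geometric variables of mean $1/\alpha$, so $\E T=N+O(1)$ and $T/N\to1$ almost surely. By the central limit theorem, $\Prob(T\ge N)$ and $\Prob(T\le N)$ tend to $1/2$. Since $\{T=n\}=\{S_n=M,\ D_{n+1}=1\}$, it follows from \eqref{eq:pl-law} that $W_T$ has the law of $\Zpl_{n,M}$ given $T=n$. By monotonicity, for every $t$,
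\[
\Prob(T\ge N)\,\Prob(\Zpl_{N,M}>t)\le\Prob(W_T>t),
\qquad
\Prob(T\le N)\,\Prob(\Zpl_{N,M}<t)\le\Prob(W_T<t).
\]
For $\epsilon>0$, take $t=e^{N(\fpl(\alpha)+\epsilon)}$ in the first inequality and $t=e^{N(\fpl(\alpha)-\epsilon)}$ in the second. Both right-hand sides tend to zero by Lemma~\ref{lem:limit}.
\end{proof}

\subsection{Null model}

Here we compare the partition function with the process at two nearby times.

\begin{proof}[Proof of the convergence in \eqref{eq:main-null}]
Work with the null process. Fix $\beta\in(\alpha,1/2)$, and let $k=\lfloor N^{2/3}\rfloor$ and $m=\lfloor\beta k\rfloor$. Greedy matching embeds a given string of length $m$ into a uniform string of length $k$ with probability $\Prob(\mathrm{Bin}(k,1/2)\ge m)\to1$. Together with Chebyshev's inequality for $S_{N\pm k}$, this shows that with probability tending to one:
\begin{itemize}
\item $V_{M-m+1:M}$ embeds into $U_{N-k+1:N}$, and $V_{M+1:M+m}$ embeds into $U_{N+1:N+k}$;
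\item $M-m\le S_{N-k}\le M\le S_{N+k}\le M+m$.
\end{itemize}
On this event, \eqref{eq:concat} gives $W_{N-k}\le Z_{U_{1:N},V_{1:M}}\le W_{N+k}$. Now apply Lemma~\ref{lem:limit} and \eqref{eq:null-law}.
\end{proof}

\section{Proof of the Gaps}\label{sec:gaps}

\subsection{An entropy inequality}

The next proposition contains both lower bounds in Theorem~\ref{thm:main}.

\begin{proposition}[Entropy bound]\label{prop:entropy}
For every $r\in(\alpha,1)$ and every integer $L\ge1/\alpha$,
\[
\frac1L\E\log W_L\ge H(\omega_1)-\log2+\frac{(2r-1)^2}{18\sqrt{\alpha L}}-\frac{\log(L+1)}L.
\]
\end{proposition}

\begin{proof}
Given $V$, the instructions $\omega_{1:L}$ and the triple $(U_{1:L},S_L,D_{1:L})$ determine each other. Given $(V,U_{1:L},S_L)$, the string $D_{1:L}$ marks an embedding of $V_{1:S_L}$ into $U_{1:L}$, so it has at most $W_L$ possible values. By the chain rule,
\begin{equation}\label{eq:chain}
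L\,H(\omega_1)=H(U_{1:L},S_L,D_{1:L}\mid V)\le\sum_{n=1}^LH(U_n\mid V)+\log(L+1)+\E\log W_L.
\end{equation}
Since $\eta_n$, $S_{n-1}$ and $V$ are independent,
\[
\E[U_n\mid V]=(2r-1)\sum_m\Prob(S_{n-1}=m)\,V_{m+1}.
\]
A sign with mean $t$ has entropy $h(\frac{1+t}2)\le\log2-t^2/2$, and the variables $V_j$ are orthonormal. Therefore
\begin{equation}\label{eq:letter}
H(U_n\mid V)\le\log2-\frac{(2r-1)^2}2\sum_m\Prob(S_{n-1}=m)^2.
\end{equation}
For $n\le L$, Chebyshev's inequality puts $S_{n-1}$ within $2\sqrt{\alpha L}$ of its mean with probability at least $3/4$. This range contains at most $5\sqrt{\alpha L}$ integers, so by Cauchy--Schwarz,
\[
\sum_m\Prob(S_{n-1}=m)^2\ge\frac{(3/4)^2}{5\sqrt{\alpha L}}\ge\frac1{9\sqrt{\alpha L}}.
\]
Substitute this into \eqref{eq:letter}, and the result into \eqref{eq:chain}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The limits exist and are positive by Section~\ref{sec:limits}. For the null process, $H(\omega_1)=\log2+h(2\alpha)/2$. Letting $L\to\infty$ in Proposition~\ref{prop:entropy} gives
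\[
\fnull(\alpha)\ge h(2\alpha)/2.
\]
For the planted process, $H(\omega_1)=h(\alpha)+(1-\alpha)\log2$ and $2r-1=\alpha$. Since $\fpl(\alpha)$ is the supremum of $\frac1L\E\log W_L$, Proposition~\ref{prop:entropy} and \eqref{eq:ann} give
\begin{equation}\label{eq:gap}
\fpl(\alpha)-\fnullann(\alpha)\ge\frac1L\left(\frac{\alpha^{3/2}\sqrt L}{18}-\log(L+1)\right)
\qquad\text{for all integers }L\ge1/\alpha.
\end{equation}
The right-hand side is positive for large $L$, which proves \eqref{eq:main-pl}. The remaining inequality, $\fnull(\alpha)<\fnullann(\alpha)$, follows from the convergence in \eqref{eq:main-null} and the next proposition.

\begin{proposition}[Null upper tail]\label{prop:null-tail}
For every $\alpha\in(0,1)$ there is $c>0$ such that, for all large $N$,
\[
\Prob\bigl(\Znull_{N,M}\ge e^{N(\fnullann(\alpha)-c)}\bigr)\le e^{-cN}.
\]
\end{proposition}

\begin{proof}
Write $a=\fnullann(\alpha)$ and consider the planted process. Since $\fpl(\alpha)>a$, we can fix $L$ and $\delta>0$ with $\E\log W_L>L(a+\delta)$. Put $t=e^{N(a+\delta)}$. By \eqref{eq:concat},
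\[
\log W_N\ge\sum_{j=1}^{\lfloor N/L\rfloor}\log W_{(j-1)L,\,jL}.
\]
The summands are bounded and i.i.d., so Hoeffding's inequality gives $\Prob(W_N\le t)\le e^{-\Omega(N)}$. Now condition on $\{S_N=M\}$, which has probability $e^{-o(N)}$. By \eqref{eq:pl-law}, there is $\gamma>0$ such that $\Prob(\Zpl_{N,M}\le t)\le e^{-\gamma N}$ for all large $N$.

Let $Z=\Znull_{N,M}$ and $\mu=\E Z=\binom NM2^{-M}=e^{Na+o(N)}$. The planted law gives the pair $(x,y)$ mass $2^{-N}Z_{x,y}/\binom NM$, which is $Z_{x,y}/\mu$ times its null mass. Hence, by Markov's inequality, for every $s>0$,
\[
\Prob(Z\ge s)\le\Prob(Z>t)+\frac{\E[Z\one\{Z\le t\}]}s\le\frac\mu t+\frac\mu s\,\Prob(\Zpl_{N,M}\le t).
\]
For $s=e^{N(a-c)}$, this is at most $e^{-\delta N+o(N)}+e^{-(\gamma-c)N+o(N)}$. Take $c=\min\{\delta,\gamma\}/3$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Consequence for uniform codes}

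\begin{proof}[Proof of Corollary~\ref{cor:rate}]
In the planted process, $O:=V_{1:S_n}$ is the output of the deletion channel with $p=1-\alpha$ on the uniform input $U_{1:n}$. Given $(U_{1:n},O)$, the pattern $D_{1:n}$ is uniform on $W_n$ values. Therefore $H(O\mid U_{1:n})=nh(\alpha)-\E\log W_n$, while $H(O)=\alpha n\log2+H(S_n)$. Subtracting, dividing by $n$ and using Lemma~\ref{lem:limit} with bounded convergence gives the stated identity.

For the bound, let $\lambda=\log(e/\alpha)\ge1$ and $L=\lceil10^6\alpha^{-3}\lambda^2\rceil$. Then $\alpha^{3/2}\sqrt L/18\ge55\lambda$ and $\log(L+1)\le20\lambda$. So the right-hand side of \eqref{eq:gap} is at least $35\lambda/L\ge10^{-5}\alpha^3/\lambda$.
\end{proof}

\section{The Annealed Free Energy of the Planted Model}\label{sec:annealed}

The expansion \eqref{eq:pieces}, the generating function \eqref{eq:gf} and the measure $\nu$ below all appear in \cite[Section 4]{JP26}, where $\nu$ solves a variational problem obtained by the method of types. We derive them again, and use $\nu$ directly as the step law of a random walk, as is customary for pinning models \cite{Gia07}. This removes the variational problem. Sun \cite[Theorem 2]{Sun26} obtains the upper bound by a related renewal argument.

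\begin{proof}[Proof of Theorem~\ref{thm:annealed}]
For $\sigma,\tau\in\Sigma_{N,M}$, let $I(\sigma,\tau)=\{j:\sigma(j)=\tau(j)\}$. If $j\notin I(\sigma,\tau)$, the equation $X_{\sigma(j)}=X_{\tau(j)}$ involves the letter at position $\max\{\sigma(j),\tau(j)\}$, which occurs in no equation of smaller index. Hence $\Prob(X_\sigma=X_\tau)=2^{|I(\sigma,\tau)|-M}$, and
\begin{equation}\label{eq:overlap}
\E\Zpl_{N,M}=\binom NM^{-1}2^{-M}R,\qquad R:=\sum_{\sigma,\tau}2^{|I(\sigma,\tau)|}.
\end{equation}
The number $R$ counts triples $(\sigma,\tau,J)$ with $J\subseteq I(\sigma,\tau)$. Set $\sigma(M+1)=\tau(M+1)=N+1$, and cut both maps after each index in $J\cup\{M+1\}$. A piece that spans $n+1$ positions and $m+1$ indices can be filled in $\binom nm^2$ ways. So
\begin{equation}\label{eq:pieces}
R=\sum\prod_k\binom{n_k}{m_k}^2,
\end{equation}
where the sum is over finite sequences of pairs $0\le m_k\le n_k$ with $\sum_k(n_k+1,m_k+1)=(N+1,M+1)$. For $s,t>0$ with $\sqrt s+\sqrt t<1$, Parseval's identity for $(\sqrt s+\sqrt t\,e^{i\theta})^n$, summed over $n$, gives
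\begin{equation}\label{eq:gf}
G(s,t):=\sum_{0\le m\le n}\binom nm^2s^{n-m}t^m
=\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{1-s-t-2\sqrt{st}\cos\theta}
=\frac1{\sqrt{(1-s-t)^2-4st}}.
\end{equation}

Write $x=x_\alpha$, $y=y_\alpha$ and $u=xy=(1-x)^2/(2(1+x))$. The number $x$ is the root in $(0,1)$ of $1-x^2=\alpha(1+3x)$, so $y>0$. From $(1+\sqrt x)^2<2(1+x)$ we get $\sqrt u<1-\sqrt x$. Moreover,
\[
(1-x-u)^2-4xu=(1-x)^2-2u(1+x)+u^2=u^2.
\]
Thus $uG(x,u)=1$, which says that
\[
\nu(n+1,m+1):=\binom nm^2x^{n+1}y^{m+1}=\binom nm^2x^{n-m}u^{m+1}\qquad(0\le m\le n)
\]
is a probability measure. If $(A,B)$ has law $\nu$, differentiating $\log G$ at $(x,u)$ gives
\[
\E[A-B]=\frac{x(1-x+u)}{u^2},\qquad \E B=\frac{1+x}u,
\qquad\text{and hence}\qquad
\frac{\E B}{\E A}=\frac{1-x^2}{1+3x}=\alpha.
\]

By \eqref{eq:pieces}, $q:=Rx^{N+1}y^{M+1}$ is the probability that a walk from the origin with i.i.d.\ steps of law $\nu$ visits $(N+1,M+1)$. In particular $q\le1$. Fix $\epsilon\in(0,1)$ and run the walk for $\lfloor(1-\epsilon)N/\E A\rfloor$ steps. By the law of large numbers, the remaining displacement $(i,j)$ to $(N+1,M+1)$ satisfies $(i,j)/N\xrightarrow{p}(\epsilon,\epsilon\alpha)$. So $1\le j\le i\le2\epsilon N$ with probability tending to one. In that case the next step lands on the target with probability $\nu(i,j)\ge\min\{x,u\}^{2\epsilon N}$. As $\epsilon$ is arbitrary, $q=e^{-o(N)}$. Therefore $\frac1N\log R\to-\log x-\alpha\log y$, and the theorem follows from \eqref{eq:overlap}.
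\end{proof}

\section{Open Problems}\label{sec:open}

Our lower bound on the planted gap has the right order up to a logarithm. The use of Hoeffding's inequality in Proposition~\ref{prop:null-tail} is much more wasteful, and leaves the following question.

\begin{problem}
Is $\fnullann(\alpha)-\fnull(\alpha)$ of order $\alpha^3$ as $\alpha\to0$?
\end{problem}

Sun \cite{Sun26} asks whether the planted gap divided by $\alpha^3$ converges as $\alpha\to0$. One may also compare the two gaps directly.

\begin{problem}
Does the ratio of $\fnullann(\alpha)-\fnull(\alpha)$ to $\fpl(\alpha)-\fnullann(\alpha)$ tend to one as $\alpha\to0$?
\end{problem}

\end{document}
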